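\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\Ca}{\mathcal C}
\newcommand{\bO}{\partial\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Sharp Sobolev estimates for the Beurling transform\\ and its iterates on chord-arc domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
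\maketitle

\begin{abstract}
Let $\Omega$ be a bounded chord-arc domain, for instance a Lipschitz domain with arbitrary constant, and let $N$ be its outward unit normal. For all $1<p<\infty$ and $s>1/p$ we show that the Beurling transform of $\chi_\Omega$ is in $W^{s,p}(\Omega)$ if and only if $N\in B^{s-1/p}_{p,p}(\bO)$, and that the Beurling transform is bounded on $W^{s,p}(\Omega)$ if and only if $N$ is a multiplier of this Besov space. When the transform is bounded on $W^{n,p}(\Omega)$, its $m$-th iterate has norm $O(m^{2-1/p})$ if $n=1$ and $O(m^{2n-2/p})$ if $n\geq2$. Both exponents are optimal.
\end{abstract}

\section{Introduction}
The Beurling transform is the singular integral operator
$$\B f(z)=-\frac1\pi\,{\rm p.v.}\int_\C\frac{f(w)}{(z-w)^2}\,dA(w).$$
It preserves all the Sobolev spaces $W^{s,p}(\C)$ with $1<p<\infty$. Whether its truncation $\B_\Omega f=\chi_\Omega\B(\chi_\Omega f)$ preserves $W^{s,p}(\Omega)$ depends on the boundary of $\Omega$. For example, $\B\chi_\Omega$ vanishes inside a disc, while on a polygon it has logarithmic singularities at the vertices and belongs to $W^{1,p}(\Omega)$ only for $p<2$. The question arises in the regularity theory of the Beltrami equation, see \cite{MOV,CMO,Pra19,APS}.

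One line of work reduces boundedness to testing conditions. It includes the $T(1)$ theorem of Cruz, Mateu and Orobitg \cite{CMO}, the $T(P)$ theorem of Prats and Tolsa \cite{PT}, and the Carleson measure criteria of Di Plinio, Green and Wick \cite{DGW}. These conditions involve the action of the operator on polynomials.

A second line looks for conditions on the outward unit normal $N$ of a Lipschitz domain. For $1/p<s\leq1$, Cruz and Tolsa \cite{CT} showed that $N\in B^{s-1/p}_{p,p}(\bO)$ implies $\B\chi_\Omega\in W^{s,p}(\Omega)$. Tolsa \cite{Tol} proved the converse in the same range when the Lipschitz constant is small. Prats \cite{Pra17} extended the direct implication to $s=n\in\N$, assuming also that the boundary is $C^{n-1,1}$. For $p>2$ he deduced that $\B_\Omega$ is bounded on $W^{n,p}(\Omega)$, and that the truncated iterates $(\B^m)_\Omega$ have norm $O((1+\epsilon)^m)$ for every $\epsilon>0$. Sufficient conditions in Zygmund spaces are given by Vasin \cite{Vas}.

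In this article we obtain necessary and sufficient conditions for all $1<p<\infty$ and $s>1/p$, with no flatness and no a priori smoothness. By a \emph{chord-arc domain} we mean a bounded domain whose boundary consists of finitely many disjoint chord-arc curves. Every bounded Lipschitz domain is of this kind.

\begin{theorem}\label{thmA}
Let $\Omega$ be a chord-arc domain, $1<p<\infty$ and $s>1/p$. Then
$$\B\chi_\Omega\in W^{s,p}(\Omega)\quad\Longleftrightarrow\quad N\in B^{s-1/p}_{p,p}(\bO).$$
If $s\in\N$ or $s<1+1/p$, then moreover
$$1+\norm{\B\chi_\Omega}_{W^{s,p}(\Omega)}\approx\norm{N}_{B^{s-1/p}_{p,p}(\bO)},$$
with constants depending only on $s$, $p$ and the chord-arc character of $\Omega$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $\Omega$ be a chord-arc domain, $1<p<\infty$ and $s>1/p$. Then $\B_\Omega$ is bounded on $W^{s,p}(\Omega)$ if and only if multiplication by $N$ is bounded on $B^{s-1/p}_{p,p}(\bO)$. When $sp>2$ this is equivalent to $N\in B^{s-1/p}_{p,p}(\bO)$. If $s\in\N$ or $s<1+1/p$, then $1+\norm{\B_\Omega}$ is comparable to the multiplier norm of $N$, with constants as in Theorem \ref{thmA}.
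\end{theorem}

For non-integer $s\geq1+1/p$ we prove the equivalences but not the comparability of the norms. The case $s=1$, $p=2$ of Theorem \ref{thmA} says that a chord-arc curve is a Weil--Petersson curve (see \cite{Bis}) exactly when $\B\chi_\Omega$ has finite Dirichlet integral on its interior $\Omega$.

Some geometric hypothesis is needed to exclude cusps. On the deltoid $w=\zeta^{-1}+\zeta^2/2$, $|\zeta|=1$, the function $\bar w-w^2/2=\zeta/2-\zeta^4/8$ extends holomorphically to the exterior and vanishes at infinity. Hence $\B\chi_\Omega(z)=-z$ in the interior, although $N$ has three jumps.

Our last result replaces the subexponential bound of \cite{Pra17} for the iterates by the optimal power.

\begin{theorem}\label{thmC}
Let $n\in\N$ and $1<p<\infty$, and let $\Omega$ be a chord-arc domain such that $\B_\Omega$ is bounded on $W^{n,p}(\Omega)$. Then for every $m\in\N$
$$\norm{(\B^m)_\Omega}_{W^{n,p}(\Omega)\to W^{n,p}(\Omega)}\leq C_{\Omega,n,p}\begin{cases}m^{2-1/p}&\text{if }n=1,\\ m^{2n-2/p}&\text{if }n\geq2.\end{cases}$$
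For $n\geq2$ this order of growth is attained by an annulus. For $n=1$, every smaller exponent fails for some $C^{1,\alpha}$ domain satisfying the hypothesis.
\end{theorem}

The function $\B\chi_\Omega$ is the Cauchy integral of $\bar N^2$, so the main difficulty is to recover $N$ from one of the two Plemelj components of $\bar N^2$. Composing with the conformal map onto the \emph{complement} of $\Omega$ gives a linear equation for the derivative of that map. This device is classical in the study of analytic boundaries through the Schwarz function, a problem settled by Sakai \cite{Sak}. It is also close to the results of Peller and Khrushchev \cite{PK} on Hankel operators with unimodular symbols. Here the conformal map may distort lengths by a power, so it need not preserve the Besov spaces. We get around this by a stopping time argument: at the first scale where the map is not almost affine, $\B\chi_\Omega$ must oscillate by a definite amount, and this pays for all larger scales. The use of multipliers to measure the regularity of a boundary goes back to Maz'ya and Shaposhnikova \cite{MS}.

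The paper is organized as follows. Section \ref{secPre} collects known facts and reduces $\B_\Omega$ to a boundary operator. In Section \ref{secChar} we prove the oscillation estimate just described and deduce Theorems \ref{thmA} and \ref{thmB}. Section \ref{secIter} contains the proof of Theorem \ref{thmC}.

\section{Preliminaries}\label{secPre}
\subsection{Notation and known facts}
{\bf On chord-arc domains:} A rectifiable Jordan curve is chord-arc if any two of its points $x,w$ are joined by a subarc of length at most $C|x-w|$. The \emph{character} of $\Omega$ consists of this constant and the number, lengths and mutual distances of the boundary curves. Each curve is the image of a circle under a bi-Lipschitz map of the plane \cite[Chapter 7]{Pom}. In particular the \emph{corkscrew condition} holds: if $z\in\overline\Omega$ and $R\leq\diam\Omega$, then $\Omega\cap B(z,R)$ contains a disc of radius $cR$. We write $\tau=iN$ for the unit tangent, and $M$ for the Hardy--Littlewood maximal operator. Functions on $\bO$ are identified with periodic functions of arc length, one for each component.

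{\bf On constants:} Implicit constants depend on the indices involved and on the character of $\Omega$. In Lemma \ref{lemHigh}, Subsection \ref{secHigh} and Section \ref{secIter} they may depend on $\Omega$ in any way.

{\bf On Cauchy integrals:} We set
$$\Ca f(z)=\frac1\pi\int_\C\frac{f(w)}{z-w}\,dA(w),\qquad Kh(z)=\frac1{2\pi i}\int_{\bO}\frac{h(w)}{w-z}\,dw.$$
Then $\bar\partial\Ca f=f$ and $\partial\Ca f=\B f$. For smooth $u$, the Cauchy--Pompeiu formula reads
\begin{equation}\label{eqPompeiu}
\chi_\Omega u=Ku+\Ca(\chi_\Omega\bar\partial u)\quad\text{in }\C\setminus\bO.
\end{equation}
If $h$ is absolutely continuous, then $(Kh)'=K(Dh)$, where $Dh=dh/dw=\bar\tau h'$. By David's theorem \cite{Dav}, for $h\in L^p(\bO)$ the function $Kh$ is in the Smirnov class $E^p$ on each side of $\bO$. Its nontangential limits $K^+h$ from $\Omega$ and $K^-h$ from outside are bounded operators on $L^p(\bO)$, and $K^+h-K^-h=h$.

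{\bf On conformal maps:} Let $\Gamma$ be a component of $\bO$, and let $U$ be the component of $\widehat\C\setminus\overline\Omega$ that it bounds. Take a conformal map $\psi:\D\to U$, with $\psi(0)=\infty$ if $\infty\in U$ and $\dist(\psi(0),\Gamma)\approx1$ otherwise. The \emph{conformal parameterization} $\gamma(t)=\psi(e^{it})$ is absolutely continuous, and we write
$$g=\gamma',\qquad d\nu=|g|\,dt.$$
By Lavrentiev's theorem $|g|$ is an $A_\infty$ weight \cite{JK82}. Thus it satisfies a reverse H\"older inequality, and $(1+c)\nu(I)\leq\nu(2I)\leq C\nu(I)$ for every interval $I$. If $\Gamma$ is $C^{1,\alpha}$, then $g$ is continuous and has no zeros \cite[Theorem 3.5]{Pom}.

\subsection{Function spaces}
We write $W^{s,p}(\C)$ for the Bessel potential space and $W^{s,p}(\Omega)$ for the space of restrictions to $\Omega$. For $s\in\N$ the latter is the classical Sobolev space, by Jones' theorem \cite{Jon}. We abbreviate $B^r=B^r_{p,p}$.

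For $x\in\bO$ and $j\geq0$, let $\Delta_j(x)=\bO\cap B(x,2^{1-j}\diam\Omega)$ and
$$h_j(x)=\fint_{\Delta_j(x)}h,\qquad O^q_jh(x)=\Big(\fint_{\Delta_j(x)}|h-h_j(x)|^q\Big)^{1/q}.$$
For $0<r<1$ and $q\in\{1,p\}$ one has (see \cite{Dor,JW})
\begin{equation}\label{eqNorm}
\norm h_{B^r}^p\approx\norm h_p^p+\iint\frac{|h(w)-h(x)|^p}{|w-x|^{1+rp}}|dw||dx|\approx\norm h_p^p+\sum_{j\geq0}2^{jrp}\norm{O^q_jh}_p^p.
\end{equation}
We will combine this with the elementary inequality
\begin{equation}\label{eqLeib}
|h(x)|\,|N(w)-N(x)|\leq|(Nh)(w)-(Nh)(x)|+|h(w)-h(x)|.
\end{equation}
Using the $L^p$ bound for $K^+$ on $\Delta_{j-1}(x)$ and the smoothness of the kernel outside it, we get the usual Calder\'on--Zygmund estimate
\begin{equation}\label{eqCZ}
O^p_j(K^+h)(x)\lesssim\sum_{i=0}^j2^{i-j}\Big(\fint_{\Delta_i(x)}|h|^p\Big)^{1/p}.
\end{equation}

We need the following properties of periodic Besov spaces with $r>0$ (see \cite{RS}). First, $\norm v_{B^{r+1}}\approx\norm v_p+\norm{v'}_{B^r}$. Second, $v\in B^r$ if and only if its $L^p$ distances $e_j$ to the trigonometric polynomials of degree $2^j$ satisfy $\{2^{jr}e_j\}\in\ell^p$. This gives an equivalent norm, and one may approximate by the de la Vall\'ee Poussin means $V_jv$ of order $2^j$. Third, if $\mu>1/p$, then $B^\mu$ consists of H\"older continuous functions, it is stable under composition with smooth functions, and
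\begin{equation}\label{eqMult}
\norm{uv}_{B^r}\lesssim\norm u_{B^\mu}\norm v_{B^r}\qquad(0<r\leq\mu).
\end{equation}
Finally, if $k=k_1+\dots+k_l$, then
\begin{equation}\label{eqProd}
\big\|v_1^{(k_1)}\cdots v_l^{(k_l)}\big\|_{B^r}\lesssim\sum_i\norm{v_i}_{B^{r+k}}\prod_{i'\neq i}\norm{v_{i'}}_\infty.
\end{equation}
To see \eqref{eqProd}, replace every $v_i$ by $V_jv_i$. The resulting products have degree $O(2^j)$. By Bernstein's inequality, two consecutive ones differ in $L^p$ by at most $C2^{jk}\sum_i\norm{V_{j+1}v_i-V_jv_i}_p\prod_{i'\neq i}\norm{v_{i'}}_\infty$.

For $0<r<1$, the trace operator maps $W^{r+1/p,p}(\C)$ onto $B^r(\bO)$ and has a bounded right inverse \cite[Chapter VII]{JW}. Almost every point of $\bO$ is a Lebesgue point of such a Sobolev function \cite[Chapter 6]{AH}. By the corkscrew condition, the trace therefore depends only on the restriction to $\Omega$, and it agrees with the nontangential limit almost everywhere that the latter exists.

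\subsection{Reduction to the boundary}
\begin{lemma}\label{lemLow}
For $0<r<1$, the operator $K:B^r(\bO)\to W^{r+1/p,p}(\Omega)$ is bounded. Moreover $\B\chi_\Omega=K(\bar N^2)$ in $\C\setminus\bO$, and for $f\in W^{s,p}(\C)$ with $s>1/p$,
\begin{equation}\label{eqId}
\B_\Omega f=\B f-K(\B f)+K(\bar N^2f)\quad\text{in }\Omega.
\end{equation}
\end{lemma}
\begin{proof}
The function $\chi_\Omega$ is a multiplier of $W^{a,p}(\C)$ for $1/p-1<a<1/p$. This is Strichartz's theorem \cite{Str} for a disc. It carries over to $\Omega$ by bi-Lipschitz invariance when $a\geq0$, and then by duality when $a<0$. Since $\Ca$ locally gains one derivative, \eqref{eqPompeiu} gives $\norm{Ku}_{W^{r+1/p,p}(\Omega)}\lesssim\norm u_{W^{r+1/p,p}(\C)}$. The first assertion follows from the trace theorem and density.

For smooth $u$ we have $Du=\partial u-\bar N^2\bar\partial u$ on $\bO$. The two identities follow by applying $\partial$ to \eqref{eqPompeiu} with $u=\bar z$ and with $u=\Ca f$, first for $f\in C_c^\infty(\C)$ and then by density.
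\end{proof}

Given $\mu>1/p$, we call a parameterization of a Jordan curve \emph{$\mu$-regular} if its derivative is in $B^\mu$ and has no zeros.

\begin{lemma}\label{lemHigh}
Let $\mu>1/p$ and $0<r<\mu+1$, and let $\gamma_1,\gamma_2$ be $\mu$-regular parameterizations of a component of $\bO$.
\begin{enumerate}
\item[(a)] $\norm{u\circ\gamma_1}_{B^r}\lesssim\norm u_{W^{r+1/p,p}(\C)}$.
\item[(b)] $\norm{h\circ\gamma_1}_{B^r}\approx\norm{h\circ\gamma_2}_{B^r}$.
\item[(c)] If $N\in B^\mu(\bO)$, then $K:B^r(\bO)\to W^{r+1/p,p}(\Omega)$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
The parameterizations are bi-Lipschitz, so the three statements hold for $r<1$. By \eqref{eqMult}, they pass from $r-1$ to $r$ through the identities
\begin{equation}\label{eqChain}
(u\circ\gamma_1)'=\gamma_1'\,(\partial u)\circ\gamma_1+\overline{\gamma_1'}\,(\bar\partial u)\circ\gamma_1,
\end{equation}
$(h\circ\gamma_i)'=\gamma_i'\,(Dh)\circ\gamma_i$ and $(Kh)'=K(\bar\tau h')$. This covers non-integer $r$, and complex interpolation gives the integers. In (c) the domain is $C^1$, so its Sobolev spaces interpolate, and $\norm u_{W^{a+1,p}(\Omega)}\approx\norm u_{L^p(\Omega)}+\norm{\nabla u}_{W^{a,p}(\Omega)}$ for $a>0$ \cite[Section 2]{JK95}.
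\end{proof}

\section{The characteristic function and the normal vector}\label{secChar}
Throughout this section $\sigma=s-1/p$. The letter $F$ denotes both the restriction of $\B\chi_\Omega$ to $\Omega$ and its boundary value $K^+(\bar N^2)$. By \eqref{eqCZ},
\begin{equation}\label{eqBMO}
O^p_jF\lesssim1.
\end{equation}

\subsection{An oscillation estimate}
Fix a component $\Gamma$ of $\bO$ with its conformal parameterization $\gamma$, and put $\Phi=F\circ\gamma$. Let $\Pi$ be the Fourier projection onto the frequencies $\leq-2$. The function $g=ie^{it}\psi'(e^{it})$ has only frequencies $\geq-1$. Hence $\Pi g=0$, and $P=\bar g-\Pi\bar g$ is a trigonometric polynomial of degree at most one, with coefficients $O(1)$.

Since $\bar N^2\circ\gamma=-\bar g/g$, the jump formula gives $\bar g=g\,(G\circ\gamma)-g\Phi$, where $G=K^-(\bar N^2)$. The function $K(\bar N^2)=\B\chi_\Omega$ is in the Smirnov class of $U$ and is $O(z^{-2})$ at infinity. Thus $(G\circ\psi)\psi'\in H^1(\D)$, and $\Pi$ annihilates $g\,(G\circ\gamma)$. We obtain the basic equation
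\begin{equation}\label{eqHankel}
\bar g=P-\Pi\big(g\,(\Phi-c)\big)\qquad\text{for every }c\in\C.
\end{equation}

\begin{proposition}\label{propOsc}
Let $0<\theta<1$. For all $x\in\bO$ and $j\geq0$,
$$O^1_jN(x)\lesssim2^{-j\theta}+\sum_{i=0}^j2^{(i-j)\theta}\,O^p_iF(x).$$
\end{proposition}
\begin{proof}
We may assume that $j$ is large, so that $\Delta_j(x)$ lies in a single component $\Gamma$. Let $x=\gamma(t_0)$. Choose an interval $I_0$ centered at $t_0$ with $\Delta_j(x)\subset\gamma(I_0)$, $\nu(I_0)\approx2^{-j}$ and $|I_0|\leq\pi$. Put $I_k=2^kI_0$, and let $k^*$ be the last index with $|I_k|\leq\pi$. For $0\leq k\leq k^*$ define
$$\nu_k=\nu(I_k),\qquad a_k=4^{-k}\nu_k,\qquad\alpha_k=\frac1{\nu_k}\int_{I_k}|g-g_{I_k}|\,dt,$$
where $g_I$ is the Lebesgue mean of $g$ on $I$. Let $c_k$ be the $\nu$-mean of $\Phi$ on $I_k$, and set
$$o_k=\Big(\frac1{\nu_k}\int_{I_k}|\Phi-c_k|^p\,d\nu\Big)^{1/p}\quad(k<k^*),\qquad o_{k^*}=1.$$
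For $k<k^*$ we have $o_k\lesssim O^p_iF(x)$ for some $i\leq j$ with $2^{-i}\approx\nu_k$. In particular $o_k\lesssim1$. Each $i$ occurs a bounded number of times, because $\nu_k$ grows geometrically. Also $\nu_{k^*}\approx1$.

Since $N\circ\gamma=\pm ig/|g|$ and $\big|g-|g|\frac c{|c|}\big|\leq2|g-c|$, we have $O^1_jN(x)\lesssim\alpha_0$. So it is enough to prove
\begin{equation}\label{eqGoal}
\alpha_0\lesssim\sum_{k=0}^{k^*}(\nu_0/\nu_k)^\theta o_k.
\end{equation}
The following two claims are proved in Subsection \ref{secClaims}.

\begin{claim}\label{clGrowth}
There is $\eta>0$ such that $a_k\lesssim2^{-\eta(k-l)}a_l$ for $0\leq l\leq k\leq k^*$.
\end{claim}
\begin{claim}\label{clHankel}
For $0\leq l\leq k^*$ we have $a_l\alpha_l\lesssim\sum_{k=l}^{k^*}a_ko_k$.
\end{claim}

Fix $0<\varepsilon<1/3$ with $\big(\frac{1-3\varepsilon}2\big)^{1+\theta}\geq\frac14$. If $\alpha_{k+1}\leq\varepsilon$, then $|I_{k+1}||g_{I_{k+1}}|\geq(1-\varepsilon)\nu_{k+1}$, and so
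$$\nu_k\geq|I_k||g_{I_{k+1}}|-\varepsilon\nu_{k+1}\geq\tfrac{1-3\varepsilon}2\,\nu_{k+1}.$$
This implies $a_{k+1}\nu_{k+1}^\theta\leq a_k\nu_k^\theta$. Let $l$ be the first index with $\alpha_l>\varepsilon$, or $l=k^*$ if there is none. Iterating, and using doubling for the last step, we get
\begin{equation}\label{eqFlat}
a_k\lesssim a_0(\nu_0/\nu_k)^\theta\qquad(k\leq l).
\end{equation}

Next, there is an index $l'$ with $l\leq l'\leq\min(l+C,k^*)$ and $o_{l'}\gtrsim1$. This is clear if $l=k^*$. Otherwise the claims give $\varepsilon<\alpha_l\lesssim\sum_{k\geq l}2^{-\eta(k-l)}o_k$, and the assertion follows because the $o_k$ are bounded. By Claim \ref{clGrowth}, \eqref{eqFlat} and doubling,
$$\sum_{k\geq l}a_ko_k\lesssim a_l\lesssim a_0(\nu_0/\nu_{l'})^\theta o_{l'}.$$
Now apply Claim \ref{clHankel} at the index $0$. We bound the terms $k<l$ by \eqref{eqFlat} and the others by the last inequality. This gives \eqref{eqGoal}.
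\end{proof}

\subsection{The conformal parameterization}\label{secClaims}
\begin{proof}[Proof of Claim \ref{clGrowth}]
This is a standard extremal length argument. The arc $\gamma(I_l)$ lies in $\overline{B(x,\nu_l)}$. By doubling and the chord-arc condition, $\Gamma\setminus\gamma(I_k)$ lies outside $B(x,c\nu_k)$. Put $\mathcal L=\log(c\nu_k/\nu_l)$. We must show that $\mathcal L\leq(2-\eta)\log2^{k-l}+C$, so we may assume $\mathcal L\geq1$.

Consider the metric $|dz|/|z-x|$ on $U\cap\{\nu_l<|z-x|<c\nu_k\}$. Every curve in $U$ joining the two arcs has length at least $\mathcal L$. By the corkscrew condition, $\Omega$ fills a fixed portion of each annulus $\{c'R<|z-x|<R\}$ with $R\leq\diam\Omega$. Hence the area of the metric is at most $(2-\eta)\pi\mathcal L+C$, for some $0<\eta<1$. The extremal distance in $\D$ between the corresponding arcs of the circle is $\frac1\pi\log2^{k-l}+O(1)$. By conformal invariance,
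$$\frac{\mathcal L^2}{(2-\eta)\pi\mathcal L+C}\leq\frac1\pi\log2^{k-l}+C,$$
which gives the required bound.
\end{proof}

\begin{proof}[Proof of Claim \ref{clHankel}]
Since $\alpha_l\leq2$ and $o_{k^*}=1$, we may assume $l\leq k^*-2$. Use \eqref{eqHankel} with $c=c_{l+1}$, and split $g(\Phi-c)$ into its part $u_1$ on $I_{l+1}$ and its part $u_2$ on the rest of the period.

Take $1<p_0<p$ so close to $1$ that $|g|$ satisfies the reverse H\"older inequality with exponent $p_0(p-1)/(p-p_0)$. By the M. Riesz theorem and H\"older's inequality,
$$\int_{I_l}|\Pi u_1|\,dt\lesssim|I_l|\Big(\fint_{I_{l+1}}|g|^{p_0}|\Phi-c|^{p_0}dt\Big)^{1/p_0}\lesssim\nu_{l+1}o_{l+1}.$$
The derivative of the kernel of $\Pi$ is $O(t^{-2})$ for $|t|\leq\pi$. Moreover, telescoping gives $\int_{I_k}|\Phi-c|\,d\nu\lesssim\nu_k(o_{l+1}+\dots+o_k)$. For $k=k^*$ the same bound holds for the integral over a whole period, by \eqref{eqBMO}. Therefore $v=P-\Pi u_2$ satisfies
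$$\int_{I_l}|v-v_{I_l}|\,dt\lesssim\sum_{k=l+2}^{k^*}4^{l-k}\nu_k\,(o_{l+1}+\dots+o_k).$$
Here the contribution $O(|I_l|^2)$ of $P$ has been absorbed in the last term. Add the two estimates, multiply by $4^{-l}$, and use $\sum_{k\geq i}a_k\lesssim a_i$, which follows from Claim \ref{clGrowth}.
\end{proof}

\subsection{The case $s<1+1/p$}
In this range we can describe the action of $\B_\Omega$ on each individual function.

\begin{proposition}\label{propLow}
Let $0<\sigma<1$ and $f\in W^{s,p}(\Omega)$. Then, allowing both sides to be infinite,
$$\norm{\B_\Omega f}_{W^{s,p}(\Omega)}+\norm f_{W^{s,p}(\Omega)}\approx\norm{Nf}_{B^\sigma(\bO)}+\norm f_{W^{s,p}(\Omega)}.$$
\end{proposition}
\begin{proof}
Let $h$ be the trace of $f$. Extending $f$ to $\C$ and using Lemma \ref{lemLow}, we get
\begin{equation}\label{eqRed}
\norm{\B_\Omega f-K(\bar N^2h)}_{W^{s,p}(\Omega)}\lesssim\norm f_{W^{s,p}(\Omega)}.
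\end{equation}
By \eqref{eqNorm} and \eqref{eqLeib}, $\norm{\bar N^2h}_{B^\sigma}\lesssim\norm{Nh}_{B^\sigma}+\norm h_{B^\sigma}$. With Lemma \ref{lemLow}, this proves the inequality $\lesssim$.

For the converse, put $H=K^+(\bar N^2h)$. By \eqref{eqRed} and the trace theorem, it suffices to prove
\begin{equation}\label{eqConv}
\norm{Nh}_{B^\sigma}\lesssim\norm H_{B^\sigma}+\norm h_{B^\sigma}.
\end{equation}
Fix $x\in\bO$ and omit it from the notation. For $i\leq j$ we have $|h_j-h_i|\lesssim\sum_{l=i}^jO^p_lh$. Applying \eqref{eqCZ} to the identity $h_iF=H-K^+(\bar N^2(h-h_i))$ gives
$$|h_i|\,O^p_iF\lesssim O^p_iH+\sum_{l=0}^i2^{l-i}O^p_lh.$$
By \eqref{eqBMO}, $|h_j|\,O^p_iF\lesssim|h_i|\,O^p_iF+|h_j-h_i|$. Also $O^1_j(Nh)\lesssim|h_j|\,O^1_jN+O^1_jh$. Inserting Proposition \ref{propOsc} with $\sigma<\theta<1$, we find
$$O^1_j(Nh)\lesssim2^{-j\theta}\norm h_p+\sum_{i=0}^j2^{(i-j)\theta}\big(O^p_iH+O^p_ih\big).$$
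Take $L^p$ norms in $x$ and multiply by $2^{j\sigma}$. Then \eqref{eqConv} follows from \eqref{eqNorm} and Young's inequality for sequences.
\end{proof}

Taking $f=1$ proves Theorem \ref{thmA} for $s<1+1/p$. Letting $f$ vary and using the trace theorem proves Theorem \ref{thmB} in the same range. Note that whenever $sp>2$, the multiplier norm of $N$ is comparable to $\norm N_{B^\sigma}$, by \eqref{eqMult}.

\subsection{The case $s\geq1+1/p$}\label{secHigh}
Here $sp>2$. If $N\in B^\sigma$, then $\B_\Omega$ is bounded on $W^{s,p}(\Omega)$ by \eqref{eqId}, \eqref{eqMult} and Lemma \ref{lemHigh} with $\mu=r=\sigma$. Boundedness clearly implies $F\in W^{s,p}(\Omega)$. To obtain the equivalences in Theorems \ref{thmA} and \ref{thmB}, it remains to show that $F\in W^{s,p}(\Omega)$ implies $N\in B^\sigma$.

Fix $1/p<\mu_0<1$. By Proposition \ref{propLow}, $N\in B^{\mu_0}$. Thus each component $\Gamma$ is $C^{1,\alpha}$, and $g$ is continuous and has no zeros. We claim that
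\begin{equation}\label{eqK}
\Phi\in B^r\quad\Longrightarrow\quad g\in B^r\qquad(r>0).
\end{equation}
The argument is the usual one for Hankel operators, compare \cite{PK}. Since $g$ has only frequencies $\geq-1$, the function $\Pi(gV_j\Phi)$ is a trigonometric polynomial of degree $O(2^j)$. Its $L^p$ distance to $\Pi(g\Phi)$ is at most $C\norm g_\infty\norm{\Phi-V_j\Phi}_p$. So \eqref{eqK} follows from \eqref{eqHankel}.

As $\gamma$ is bi-Lipschitz, $\Phi\in B^{\mu_0}$, and hence $g\in B^{\mu_0}$. Suppose now that $g$ and $N$ are in $B^\mu$ for some $\mu\geq\mu_0$. Then both $\gamma$ and the arc length parameterization are $\mu$-regular. Let $r=\min(\sigma,\mu+\frac12)$. Lemma \ref{lemHigh}(a) gives $\Phi\in B^r$, so $g\in B^r$ by \eqref{eqK}. Hence $N\circ\gamma=\pm ig/|g|\in B^r$, and $N\in B^r(\Gamma)$ by Lemma \ref{lemHigh}(b). After finitely many steps we reach $r=\sigma$.

\subsection{Integer smoothness: linear bounds}
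Let $s=n\geq2$, and put
$$X=1+\norm F_{W^{n,p}(\Omega)},\qquad Y=\norm N_{B^\sigma}.$$
By the previous subsection we may assume that both are finite. The next two lemmas complete the proofs of Theorems \ref{thmA} and \ref{thmB}. Their constants depend only on $n$, $p$ and the character of $\Omega$.

\begin{lemma}
The norm of $\B_\Omega$ on $W^{n,p}(\Omega)$ is at most $CY$.
\end{lemma}
\begin{proof}
Since $(Kh)^{(k)}=K(D^kh)$, Lemma \ref{lemLow} and \eqref{eqProd} give
$$\norm{Kh}_{W^{n,p}(\Omega)}\lesssim\sum_{k<n}\norm{D^kh}_{B^{1-1/p}}\lesssim\norm h_{B^\sigma}+Y\norm h_\infty.$$
Next, $\norm u_{B^{j-1/p}(\bO)}\lesssim Y\norm u_{W^{j,p}(\C)}$ for $2\leq j\leq n$. For $j=2$ this follows from \eqref{eqChain} and \eqref{eqMult}. For $j\geq3$ it follows by induction from \eqref{eqChain}, \eqref{eqProd} and $\norm{\nabla u}_\infty\lesssim\norm u_{W^{j,p}(\C)}$. Thus, if $\norm f_{W^{n,p}(\C)}=1$, the function $h=\bar N^2f-\B f$ satisfies $\norm h_\infty\lesssim1$ and $\norm h_{B^\sigma}\lesssim Y$. Now use \eqref{eqId}.
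\end{proof}

\begin{lemma}
We have $Y\lesssim X$.
\end{lemma}
\begin{proof}
Let $q=np-1=\sigma p$, and define
$$\Lambda=1+\sum_{k=1}^{n-1}\big(M\tau^{(k)}\big)^{1/k},\qquad Z^p=\int_{\bO}\Lambda^q.$$
We will show that $Z\leq\varepsilon Y+C_\varepsilon X$ for every $\varepsilon>0$, and that $Y\lesssim X+Z$.

\emph{Step 1: the bound for $Z$.} Let $\widetilde F\in W^{n,p}(\C)$ extend $F$, with norm at most $CX$. We have $|F'|\lesssim1/\dist(\cdot,\bO)$. So for $z\in\Omega$ and $R\leq\diam\Omega$, the set $\Omega\cap B(z,R)$ contains a disc of radius $cR$ on which $|F'|\lesssim1/R$. Averaging Taylor's formula for $\partial\widetilde F$ over this disc gives
$$|F'(z)|\lesssim R^{-1}+R^{n-1}M(\nabla^n\widetilde F)(z).$$
Optimizing in $R$ yields $|F'|^n\lesssim1+M(\nabla^n\widetilde F)$, and so $\norm F_{W^{1,np}(\Omega)}^{np}\lesssim X^p$. By Proposition \ref{propLow} with smoothness $1$ and exponent $np$,
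$$\norm\tau_{B^r_{np,np}}^{np}\lesssim X^p,\qquad r=q/(np)<1.$$
We interpolate pointwise, as in \cite{BM}. For $1\leq k\leq n-1$, Bernstein's inequality provides functions $G_0,G_1$ with $\int G_0^{np}\lesssim X^p$, $\int G_1^p\lesssim Y^p$ and
$$|(V_{j+1}\tau-V_j\tau)^{(k)}|\leq\min\big(2^{j(k-r)}G_0,\,2^{j(k-\sigma)}G_1\big)\quad\text{for all }j.$$
Write $k=(1-\beta)r+\beta\sigma$, where $0<\beta<1$. Summing in $j$ gives $|\tau^{(k)}|\lesssim1+G_0^{1-\beta}G_1^\beta$, that is,
$$|\tau^{(k)}|^{q/k}\lesssim1+(G_0^{np})^{(1-\beta)r/k}\,(G_1^p)^{\beta\sigma/k}.$$
The last two exponents add up to $1$, and $q/k>1$. Young's inequality and the maximal theorem now give $Z\leq\varepsilon Y+C_\varepsilon X$.

\emph{Step 2: lower order terms.} Call \emph{remainder} a linear combination of products of derivatives of $\tau$ and $\bar\tau$, each of order at most $n-2$, with total order $n-1$. For $k\leq n-2$ and $x,w$ in the same component, we have $|\tau^{(k)}|\lesssim\Lambda^k$ and $|\tau^{(k)}(w)-\tau^{(k)}(x)|\lesssim|w-x|\Lambda(x)^{k+1}$. So a remainder $R$ satisfies $|R|\lesssim\Lambda^{n-1}$ and
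$$|R(w)-R(x)|\lesssim\Lambda(x)^{n-1}\min\big(1,|w-x|\Lambda(x)\big)\quad\text{if }\Lambda(w)\leq\Lambda(x).$$
By \eqref{eqNorm} and symmetry, $\norm R_{B^{1-1/p}}^p\lesssim\int\Lambda^{(n-1)p+p-1}=Z^p$.

Let $\phi$ be the derivative of order $n-2$ of the curvature $-i\bar\tau\tau'$. It is real valued, $|\phi|\lesssim\Lambda^{n-1}$, and there are remainders $R_1,R_2$ such that
$$\tau^{(n-1)}=i\tau\phi+R_1,\qquad D^{n-1}(\bar N^2)=2i\bar\tau^{n+1}\phi+R_2.$$
The argument used for $R$ also gives $\norm{\tau\phi}_{B^{1-1/p}}\lesssim\norm\phi_{B^{1-1/p}}+Z$. Put $V=\big(K(\bar\tau^{n+1}\phi)\big)'$, so that $2iV=F^{(n)}-(KR_2)'$. By Lemma \ref{lemLow},
\begin{equation}\label{eqStep2}
Y\lesssim\norm\phi_{B^{1-1/p}}+Z,\qquad\norm V_{L^p(\Omega)}\lesssim X+Z.
\end{equation}

\emph{Step 3: comparison with the tangent line.} For $x\in\bO$, let $w(t)$ be the periodic arc length parameterization of the component of $x$, with $w(0)=x$. Set
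$$W(x,\delta)=\int_\R\frac{\phi(w(t))}{(t-i\delta)^2}\,dt.$$
Since $\phi$ is real, $|W|/\pi$ is the length of the gradient of its Poisson extension. Hence \cite[Chapter V]{Ste}
\begin{equation}\label{eqPoisson}
\norm\phi_{B^{1-1/p}}^p\lesssim\norm\phi_p^p+\int_{\bO}\int_0^\infty|W(x,\delta)|^p\,d\delta\,|dx|.
\end{equation}
Normalize so that $x=0$ and $\tau(x)=1$, and write $\Lambda=\Lambda(x)$. Then
$$|w'(t)-1|+|w(t)/t-1|\lesssim\min(1,\Lambda|t|).$$
Let $\delta<c/\Lambda$ with $c$ small. On the period centered at $0$ we have $|w(t)-i\delta|\approx|t|+\delta$. This follows from the last display when $\Lambda|t|$ is small, and from the chord-arc condition otherwise. Thus $z=i\delta=x-\delta N(x)$ lies in $\Omega$, at distance comparable to $\delta$ from $\bO$. Fix $1-1/p<\theta<1$. Comparing the kernels on this period, and bounding the other contributions trivially, we get
$$|2\pi iV(z)-W(x,\delta)|\lesssim\int_\R\frac{|\phi(w(t))|(\Lambda|t|)^\theta}{(|t|+\delta)^2}\,dt+\norm\phi_1\lesssim\Lambda^\theta\delta^{\theta-1}M\phi(x).$$
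For $\delta\geq c/\Lambda$ we use $|W|\lesssim M\phi(x)/\delta$. Altogether,
$$\int_0^\infty|W(x,\delta)|^pd\delta\lesssim\int_0^{c/\Lambda(x)}|V(x-\delta N(x))|^pd\delta+M\phi(x)^p\Lambda(x)^{p-1}.$$
Integrate in $x$. The first term contributes at most $C\norm V_{L^p(\Omega)}^p$, by the mean value inequality on discs of radius $c'\delta$ and Fubini's theorem. The second contributes at most $\norm{M\phi}_{q/(n-1)}^p\norm\Lambda_q^{p-1}\lesssim Z^p$. Together with \eqref{eqStep2} and \eqref{eqPoisson}, this gives $Y\lesssim X+Z$.
\end{proof}

\section{The iterates}\label{secIter}
In this section constants never depend on $m$. The kernel of $\B^m$ is
$$b_m(u)=\frac{(-1)^mm}{\pi|u|^2}\Big(\frac{\bar u}u\Big)^m,$$
see \cite[Section 4.2]{AIM}. Its angular part is $O(m)$, so $\norm{\B^m}_{L^p\to L^p}\lesssim m$ by the Calder\'on--Zygmund theorem for rough kernels \cite{CZ}. Define
$$S_mh(z)=\int_{\bO}b_m(w-z)h(w)\,|dw|.$$

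\begin{lemma}\label{lemOne}
We have $\norm{S_mh}_{L^p(\Omega)}\lesssim m^{2-1/p}\big(\norm h_{B^{1-1/p}}+\norm{Nh}_{B^{1-1/p}}\big)$.
\end{lemma}
\begin{lemma}\label{lemTwo}
If $n\geq2$ and $N\in B^{n-1/p}$, then $\norm{\nabla^{n-1}S_mh}_{L^p(\Omega)}\lesssim m^{2n-2/p}\norm h_{B^{n-1/p}}$.
\end{lemma}

These lemmas give the upper bounds in Theorem \ref{thmC}. Indeed, for $f\in C^\infty_c(\C)$ we have $\nabla(\chi_\Omega f)=\chi_\Omega\nabla f-Nf\,|dw|$. Using this $n$ times gives, in $\Omega$,
$$|\nabla^n\B^m(\chi_\Omega f)|\lesssim|\B^m(\chi_\Omega\nabla^nf)|+\sum_{j=1}^n|\nabla^{j-1}S_m(N\otimes\nabla^{n-j}f)|.$$
By Theorem \ref{thmB} and \eqref{eqMult}, $N$ is a multiplier of $B^{j-1/p}$ for $1\leq j\leq n$. The trace of $\nabla^{n-j}f$ has norm at most $C\norm f_{W^{n,p}(\C)}$ in that space. We apply Lemma \ref{lemOne} for $j=1$ and Lemma \ref{lemTwo} for $j\geq2$, note that $2-1/p<4-2/p$, and conclude by density.

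In both proofs we may assume that $h$ is supported on one component $\Gamma$, of length $L$. Given $z\in\Omega$, let $\delta=\dist(z,\Gamma)$, and let $x\in\Gamma$ be a point with a tangent such that $|x-z|\leq2\delta$. Normalize so that $x=0$ and $\tau(x)=1$. Let $w(t)$, $|t|\leq L/2$, be the arc length parameterization with $w(0)=x$, and put
$$u=w(t)-z,\qquad y=\im z,\qquad e(t)=|w'(t)-1|.$$
Then $|u|\approx|t|+\delta$. If $\delta\leq L/4$, we also have
\begin{equation}\label{eqTrans}
\delta\leq|w(\re z)-z|\leq|y|+\int_{-2\delta}^{2\delta}e(t)\,dt.
\end{equation}
The admissible points $x$ form a set of length at least $c\delta$. Suppose that $|J(z)|\leq\Psi(x,\delta)$ for almost all of them, where $\Psi$ is nonincreasing in $\delta$. Averaging in $x$, and then integrating in $z$ in polar coordinates around $x$, gives
\begin{equation}\label{eqAver}
\int_\Omega|J|^p\,dA\lesssim\int_\Gamma\int_0^{\diam\Omega}\Psi(x,\delta)^p\,d\delta\,|dx|.
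\end{equation}
We will use this together with Hilbert's inequality, in the form
\begin{equation}\label{eqHilbert}
\Big\|\int\frac{\varphi(t)\,dt}{|t|+m\delta}\Big\|_{L^p((0,\infty),d\delta)}\lesssim m^{-1/p}\norm\varphi_p.
\end{equation}

\subsection{The case $n=1$}
\begin{proof}[Proof of Lemma \ref{lemOne}]
We first show that
\begin{equation}\label{eqS1}
|S_m\chi_\Gamma(z)|\lesssim m+m^2\int_{-L/2}^{L/2}\frac{e(t)\,dt}{|t|(|t|+m\delta)}.
\end{equation}
The left side is always $O(m/\delta)$. This suffices if $\delta>L/4$. By \eqref{eqTrans}, it also suffices if $|y|<\delta/2$. In the remaining case we compare with the tangent line, as in \cite{CT}. The function $v=t-z$ satisfies $|v|\approx|t|+\delta$ and $|u-v|\leq E(t):=|\int_0^te|$. Moreover $\int_\R b_m(v)\,dt=0$ by Cauchy's theorem, and the range $|t|>L/2$ contributes $O(m)$ to this integral.

Let $T=\min(m\delta,L/2)$. For $T<|t|<L/2$ we use $|b_m(u)-b_m(v)|\lesssim m^2E(t)/|t|^3$. By Fubini's theorem, the integral of this is bounded by the right side of \eqref{eqS1}.

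For $|t|<T$ we use that the function $\Theta(u)=\frac{(-1)^mi}{2\pi}(\bar u/u)^m$ satisfies
$$\frac d{dt}\Theta(u)=b_m(u)\im(u'\bar u),\qquad\frac d{dt}\Theta(v)=b_m(v)\,y.$$
We have $|\im(u'\bar u)-y|\leq e|u|+E$ and $|\Theta(u)-\Theta(v)|\lesssim mE/|t|$. Hence
$$|y|\,\Big|\int_{-T}^T\big(b_m(u)-b_m(v)\big)dt\Big|\lesssim m\frac{E(T)+E(-T)}T+m\int_{-T}^T\Big(\frac e{|t|}+\frac E{t^2}\Big)dt\lesssim m\int_{-T}^T\frac e{|t|}\,dt.$$
Since $1/|y|\lesssim m/(|t|+m\delta)$ in this range, \eqref{eqS1} follows.

For general $h$,
$$|S_mh(z)|\lesssim|h(x)|\,|S_m\chi_\Gamma(z)|+m\int_{-L/2}^{L/2}\frac{|h(w(t))-h(x)|}{|t|(|t|+\delta)}\,dt.$$
By \eqref{eqAver}, \eqref{eqHilbert} and \eqref{eqS1},
$$\norm{S_mh}_{L^p(\Omega)}^p\lesssim m^p\norm h_{B^{1-1/p}}^p+m^{2p-1}\iint|h(x)|^p\frac{|N(w)-N(x)|^p}{|w-x|^p}|dw||dx|.$$
The lemma follows from \eqref{eqNorm} and \eqref{eqLeib}.
\end{proof}

\subsection{The case $n\geq2$}
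\begin{proof}[Proof of Lemma \ref{lemTwo}]
For $\zeta\in\C$ write $\zeta_\lambda=\zeta+\lambda\bar\zeta$, and let $\E$ denote the mean over the circle $|\lambda|=m/(m+1)$. Expanding in powers of $\lambda$ shows that
$$b_m(u)=-\tfrac1\pi\,\E\big[\lambda^{1-m}u_\lambda^{-2}\big],\qquad|\lambda|^{1-m}\leq3.$$
Differentiate $n-1$ times in $z$. Then integrate by parts $n-1$ times along $\Gamma$, using $du_\lambda=\tau_\lambda dt$. This gives
$$|\nabla^{n-1}S_mh(z)|\lesssim\E\Big|\int_\Gamma\frac{h\,dt}{u_\lambda^{n+1}}\Big|\lesssim\E\Big|\int_\Gamma\Big(\frac1{\tau_\lambda}\frac d{dt}\Big)^{n-1}\Big(\frac h{\tau_\lambda}\Big)\frac{du_\lambda}{u_\lambda^2}\Big|.$$
By the Leibniz rule, it is enough to estimate finitely many terms of the form
$$J(z)=\E\Big|\int_\Gamma\frac H{\tau_\lambda^a}\,\frac{du_\lambda}{u_\lambda^2}\Big|,\qquad n\leq a\leq2n-1.$$
Here $H$ is a product of derivatives of $h,\tau,\bar\tau$ of total order $n-1$, linear in $h$. By \eqref{eqProd}, $\norm H_{B^{1-1/p}}\lesssim\norm h_{B^{n-1/p}}$.

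\emph{Means in $\lambda$.} For $|\tau|=1$ put $Q(\tau,u)=|u|+m|\im(u\bar\tau)|$. We have $|\zeta_\lambda|\geq|\zeta|/(m+1)$ and $\bar\tau u_\lambda-\bar u\tau_\lambda=2i\im(u\bar\tau)$. Hence $Q\lesssim m(|u_\lambda|+|u||\tau_\lambda|)$, that is,
$$\frac1{|\tau_\lambda||u_\lambda|}\lesssim\frac mQ\Big(\frac1{|\tau_\lambda|}+\frac{|u|}{|u_\lambda|}\Big).$$
Since $\E|\zeta_\lambda|^{-2}\approx m|\zeta|^{-2}$, we get $\E|\tau_\lambda u_\lambda|^{-2}\lesssim m^3Q^{-2}$. By the Cauchy--Schwarz inequality, $\E[|\tau_\lambda|^{-2}|u_\lambda|^{-1}]\lesssim m^2Q^{-1}$. As $1/m\lesssim|\tau_\lambda|\leq2$, it follows that
\begin{equation}\label{eqMeans}
\E\frac1{|\tau_\lambda|^{a-1}|u_\lambda|^2}\lesssim\frac{m^{2n-1}}{Q^2},\qquad\E\frac1{|\tau_\lambda|^a|u_\lambda|}\lesssim\frac{m^{2n-1}}Q.
\end{equation}

\emph{Choice of scale.} Let $\kappa=M(1+|\tau'|)$. The space $B^{1-1/p}$ embeds in $L^q$ whenever $1/q>2/p-1$. This condition holds for $q=2p-1$, because $(p-1)^2>0$. So it holds for $q=p(1+\beta)$ with some $\beta>1-1/p$. Since $\tau'\in B^{1-1/p}$, H\"older's inequality gives
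\begin{equation}\label{eqWeight}
\norm{H\kappa^\beta}_p\leq\norm H_q\norm\kappa_q^\beta\lesssim\norm h_{B^{n-1/p}}.
\end{equation}
By \eqref{eqTrans} and the continuity of $\tau$, we have $|y|\geq\delta/2$ for $\delta\leq\delta_0$. We may restrict attention to these $z$. For the others, $|\nabla^{n-1}S_mh|\lesssim m^n\norm h_1$, and $n\leq2n-2/p$. Define $\rho=\rho(x)<L/2$ by
$$\int_{-\rho}^\rho\big(L^{-1}+|w''(t)|\big)\,dt=\frac1{8m}.$$
Then $1/\rho\lesssim m\kappa(x)$. We split the integral in $J$ at $|t|=\rho$.

\emph{The range $|t|\leq\rho$.} Here $e(t)\leq\frac1{8m}$ and $e(t)\lesssim\kappa(x)|t|$. Therefore $|\tau_\lambda(w)|\approx|\tau_\lambda(x)|$ and
$$\big|(\tau_\lambda(x)/\tau_\lambda(w))^a-1\big|\lesssim\min(1,m\kappa(x)|t|).$$
Also $|\im w(t)|\leq|t|/(8m)$, so $Q(\tau(x),u)\gtrsim|t|+m\delta$. Add and subtract the constant $H(x)/\tau_\lambda(x)^a$, and integrate the constant term exactly. By \eqref{eqMeans} with $\tau=\tau(x)$, this range contributes at most $Cm^{2n-1}\Psi(x,\delta)$, where
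$$\Psi(x,\delta)=\int_{-\rho}^\rho\frac{|H(w(t))-H(x)|+|H(x)|\min(1,m\kappa(x)|t|)}{|t|(|t|+m\delta)}\,dt+\frac{|H(x)|}{\rho+m\delta}.$$
By \eqref{eqHilbert},
$$\Big(\iint\Psi^p\,d\delta\,|dx|\Big)^{1/p}\lesssim m^{-1/p}\Big(\norm H_{B^{1-1/p}}+\norm{H(m\kappa)^{1-1/p}}_p\Big).$$
With \eqref{eqAver} and \eqref{eqWeight}, this gives the required bound $Cm^{2n-2/p}\norm h_{B^{n-1/p}}$.

\emph{The range $|t|>\rho$.} The interval with center $t$ and radius $2|t|$ contains $[-\rho,\rho]$. Hence $\kappa(w)\gtrsim1/(m|t|)\gtrsim1/(m|w-z|)$. By \eqref{eqMeans} with $\tau=\tau(w)$, this range contributes at most
$$Cm^{2n-1}\int_{\{m\kappa(w)|w-z|\geq c\}}\frac{|H(w)|\,|dw|}{Q(\tau(w),w-z)^2},$$
which does not depend on $x$. Restrict the kernel $Q^{-2}$ to $R\leq|w-z|<2R$. Its integral in $w$ is $O(1/R)$. Its integral in $z$ is at most $4R\int_\R(R+m|\xi|)^{-2}d\xi=8/m$. By Schur's test it defines an operator from $L^p(\Gamma)$ to $L^p(\C)$ of norm $O(m^{-1/p}R^{1/p-1})$. Taking $R=2^{-k}/m$ and summing, we bound the $L^p$ norm of this contribution by
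$$Cm^{2n-2/p}\sum_{k\in\Z}2^{k(1-1/p)}\norm{H\chi_{\{\kappa\geq c2^{k-1}\}}}_p\lesssim m^{2n-2/p}\norm{H\kappa^\beta}_p.$$
Another application of \eqref{eqWeight} finishes the proof.
\end{proof}

\subsection{Optimality of the exponents}
{\bf The case $n\geq2$.} Let $\Omega=\{1<|z|<2\}$. Since $b_m$ is even, $\B^m\chi_{2\D}$ vanishes in $2\D$ \cite{MOV}. So $\B^m\chi_\Omega=-\B^m\chi_\D$ in $\Omega$. Expand $b_m(x-w)$ in powers of $w$ and $\bar w$, and integrate over $\D$. For $1<x<2$ this gives
\begin{align*}
\B^m\chi_\Omega(x)&=(-1)^{m-1}m\,x^{-2}\,{}_2F_1(1-m,1+m;2;x^{-2})\\
&=x^{-2}\,{}_2F_1(1-m,1+m;1;1-x^{-2}).
\end{align*}
The second equality is the symmetry $P^{(1,0)}_{m-1}(-\xi)=(-1)^{m-1}P^{(0,1)}_{m-1}(\xi)$ of the Jacobi polynomials. Put $x=1+\xi/m^2$. As $m\to\infty$, the last expression converges to $\sum_k(-2\xi)^k/k!^2$, locally uniformly in $\xi\in\C$. The limit is not a polynomial. Hence the $n$-th radial derivative of $\B^m\chi_\Omega$ has modulus at least $cm^{2n}$ on an interval of length $cm^{-2}$. A rotation multiplies $\B^m\chi_\Omega$ by a unimodular constant, so for large $m$
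$$\norm{\nabla^n\B^m\chi_\Omega}_{L^p(\Omega)}\gtrsim m^{2n-2/p}.$$

{\bf The case $n=1$.} Fix $1-1/p<\alpha<1$, a small $\varepsilon>0$, and a nonzero $\varphi\in C^\infty_c(0,1)$ with $0\leq\varphi\leq1$. Choose intervals $J_k$ of length $k^{-2}$ such that the $3J_k$ are disjoint and have bounded union. With $m=2^k$ and $\ell=m^{-1/\alpha}$, define a row of bumps
$$A_k(t)=\frac{\varepsilon\ell}m\sum_j\varphi(t/\ell-10j),$$
where the sum runs over the integers $j$ with $[10j\ell,10(j+1)\ell]\subset J_k$. We have $|A_k'|\lesssim\ell^\alpha$ and $|A_k''|\lesssim\ell^{\alpha-1}$, and the supports are disjoint. Thus $\sum_kA_k\in C^{1,\alpha}$. Let $\Omega$ be a bounded $C^{1,\alpha}$ domain that agrees with $\{y>\sum_kA_k(x)\}$ in a large disc. By \eqref{eqNorm}, $N\in C^\alpha$ is a multiplier of $B^{1-1/p}$. So $\B_\Omega$ is bounded on $W^{1,p}(\Omega)$.

Let $k$ be large. Consider the points $z=x+iy$ with $0<y<\varepsilon\ell/m$ and $2<x/\ell-10j<3$ for some $j$ in the sum. They form a subset of $\Omega$ of area comparable to $k^{-2}\ell/m$. We have $\partial_y\B^m\chi_\Omega=-S_m(\im N)$ and $\int_\R b_m(t-z)\,dt=0$. The parts of $\bO$ and of $\R$ at distance at least $ck^{-2}$ from $z$ contribute $O(mk^2)$. Hence
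$$\partial_y\B^m\chi_\Omega(z)=\int_\R\int_0^{A_k(t)}(\partial_yb_m)(t+i\xi-z)\,d\xi\,dt+O(mk^2).$$
On the domain of integration $|\xi-y|\leq\varepsilon|t-x|/m$, so
$$(\partial_yb_m)(t+i\xi-z)=\frac{2i(-1)^mm^2}{\pi(x-t)^3}\big(1+O(\varepsilon)\big).$$
All the bumps have the same area $S=c\varepsilon\ell^2/m$. In the integral of $(x-t)^{-3}$, those to the left of $z$ contribute at least $S(3\ell)^{-3}$. Those to the right contribute at most $S\ell^{-3}\sum_{i\geq0}(7+10i)^{-3}<\frac12S(3\ell)^{-3}$ in absolute value. The integral of $|x-t|^{-3}$ is $O(S\ell^{-3})$. So, for $\varepsilon$ small and fixed, $|\partial_y\B^m\chi_\Omega(z)|\gtrsim m/\ell$ once $k$ is large. We conclude that
$$\norm{\nabla\B^m\chi_\Omega}_{L^p(\Omega)}\gtrsim k^{-2/p}(m/\ell)^{1-1/p}=k^{-2/p}\,m^{(1-1/p)(1+1/\alpha)},\qquad m=2^k.$$
The exponent tends to $2-1/p$ as $\alpha$ decreases to $1-1/p$. This completes the proof of Theorem \ref{thmC}.

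\end{document}
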